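# The sharp law of robustness for two-layer neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubeck, Li and Nagaraj conjectured that a two-layer network with $k$ neurons that fits $n$ random labels in dimension $d$ has Lipschitz constant at least $c\sqrt{n/k}$. The known bounds for general widths lose a logarithm and restrict either the weights or the activation. For $n$ polynomial in $d$, we prove the bound on $\mathbb R^d$ with no logarithm, for every Lipschitz activation and arbitrary weights. For ReLU networks it holds already on a vanishingly thin shell around the unit sphere. On the sphere itself we prove it for all $n,k,d$, all continuous activations and arbitrary weights, up to a factor $\sqrt{\log(2+kd/n)}$.

## 1. Introduction

Let $d\ge2$. A *network of width $k$* is a function
$$f(x)=\sum_{j=1}^k g_j(w_j\cdot x),\qquad |w_j|=1,$$
with continuous *profiles* $g_j:\mathbb R\to\mathbb R$. This includes $\sum_j a_j\psi(u_j\cdot x+b_j)$ for any continuous activation $\psi$ and any weights.

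The inputs $x_1,\dots,x_n$ are i.i.d., either uniform on $S^{d-1}$ (model S) or $N(0,I/d)$ (model G). The labels are uniform signs, independent of each other and of the inputs. We say that $f$ *fits* the data if its average over the positive examples exceeds its average over the negative examples by at least $1$. Exact interpolation is a special case.

Bubeck, Li and Nagaraj [BLN, Conjecture 1] conjectured that, for any Lipschitz activation, with high probability every interpolating network has $\operatorname{Lip}(f)\ge c\sqrt{n/k}$. They state this for the Lipschitz constant on $S^{d-1}$. They also propose, as a mild weakening, the version on $\mathbb R^d$.

### Previous results

- [BLN] prove the bound $c\sqrt{d/k}$ on $\mathbb R^d$ for $n\ge d$. They also treat a spectral-norm proxy and special cases with polynomial activations.
- Bubeck and Sellke [BS] prove the law up to a logarithm, for general architectures with polynomially bounded weights. They show that a weight bound is necessary at depth three and leave depth two open.
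- Shmalo [Sh] allows arbitrary weights for piecewise-linear activations. He obtains $c\sqrt{n/(k\log(Cknd))}$, on the sphere in model S and on the ball of radius $2$ in model G. In model S the logarithm improves to $\log(Ckd)$ when $n\gtrsim kd^2\log(kd)$. For general Lipschitz activations he treats only very small widths. He leaves open both general activations and the removal of the logarithm.

### New results

Let $\Omega=\{x:\big||x|-1\big|\le d^{-1/3}\}$.

**Theorem 1.** Fix $A\ge1$ and let $n\le d^A$, $k\ge1$. In either model, with probability at least $1-2e^{-n/8}-C_Ae^{-cd^{1/3}}$, every network $f$ of width $k$ that fits the data satisfies the following.

(a) If its profiles are Lipschitz, with arbitrary constants, then $\operatorname{Lip}_{\mathbb R^d}(f)\ge c_A\sqrt{n/k}$.

(b) If its profiles are piecewise linear with at most $d^A$ pieces, then $\operatorname{Lip}_{\Omega}(f)\ge c_A\sqrt{n/k}$.

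(c) If its profiles are $d^A$-Lipschitz, then $\operatorname{Lip}_{\Omega}(f)\ge c_A\sqrt{n/k}$.

Part (a) settles the $\mathbb R^d$ version of the conjecture for polynomially many samples. Part (b) covers all ReLU networks. In model S, the interpolant $\sum_i10y_i(x_i\cdot x-0.9)_+$ of [BLN] is $10$-Lipschitz on $\Omega$ with high probability. So $\Theta(n)$ ReLU neurons are necessary and sufficient for an $O(1)$-Lipschitz fit on $\Omega$.

**Theorem 2.** In model S, for all $n,k,d$, with probability at least $1-2e^{-n/8}-2e^{-kd}$, every network $f$ of width $k$ that fits the data satisfies
$$\operatorname{Lip}_{S^{d-1}}(f)\ge c\sqrt{\frac{n}{k\log(2+kd/n)}}.$$

Thus no weight bound is needed at depth two, even if each neuron has its own data-dependent activation. For $k=O(n/d)$ this is the conjecture on the sphere exactly. For $k\gg n/d$ we do not remove the remaining logarithm on the sphere itself.

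### Method

Daskalakis, Rohatgi and Zampetakis [DRZ] removed a logarithm in compressed sensing by the following idea. They replace a net of small balls by a net of large, parameter-dependent convex bodies. They then perturb at random inside these bodies, so that the net points can be compared with a fixed distribution.

We apply this idea to weight matrices. Neurons can cancel one another, so the directions in which a network can safely be perturbed depend on the network. Lemma 7 constructs $e^{kd}$ ellipsoids such that every relevant weight matrix lies in one adapted to it. A random perturbation on the scale of that ellipsoid then decouples the network from the noise.

**Notation.** For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, and $\circ$ is the entrywise product. By the Schur product theorem, $\circ$ preserves positive semidefiniteness (PSD) and is monotone on PSD matrices. The Gaussian width is $\operatorname{gw}(\mathcal A)=\mathbb E\sup_{B\in\mathcal A}\langle B,Z\rangle$, with $Z$ standard Gaussian. Put
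$$\operatorname{Dev}_n(\mathcal F)=\sup_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^n f(x_i)-\mathbb Ef\Big|.$$
Constants are absolute in Sections 2–3 and may depend on $A$ in Sections 4–5.

## 2. Three tools

**Lemma 3.** In either model, let $\mathcal F$ consist of $1$-Lipschitz functions. Suppose that $\eta\ge\sqrt{k/n}$ and that $\mathbb E\operatorname{Dev}_{n'}(\mathcal F)\le\eta$ for all $n/4\le n'\le n$. With probability at least $1-2e^{-n/8}-2e^{-kd}$, if $f\in\mathcal F$, $L>0$ and $Lf$ fits the data, then $L\ge c/\eta$.

*Proof.* Each label occurs at least $n/4$ times, except with probability $2e^{-n/8}$. Condition on the labels. The deviation on a label class of size $n'$ is an $n'^{-1/2}$-Lipschitz function of its inputs. By concentration on products of spheres and in Gaussian space [L], it exceeds its mean by $u$ with probability at most $e^{-cdn'u^2}$. So both deviations are at most $C\eta$, except with probability $2e^{-kd}$. Fitting then gives $1\le2CL\eta$. ∎

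The next lemma applies in two settings.

- The inputs are uniform on $S^{d-1}$, $S_t=e^{t\Delta/d}$ is the spherical heat semigroup, gradients are tangential, and $\kappa=d^{-1/2}$.
- The inputs are $N(0,I)$, $S_t$ is the Ornstein–Uhlenbeck semigroup, and $\kappa=1$.

Write $\nabla S_t\mathcal F$ for the set of $n\times d$ matrices with rows $\nabla S_tf(x_i)$, $f\in\mathcal F$.

**Lemma 4.** If $\mathcal F=-\mathcal F$ is uniformly Lipschitz, then
$$\mathbb E\operatorname{Dev}_n(\mathcal F)\le\frac{C\kappa}{n}\sum_{t=1,\frac12,\frac14,\dots}\sqrt t\;\mathbb E\operatorname{gw}(\nabla S_t\mathcal F).$$

*Proof.* We use the Maurey–Pisier rotation argument [P]. Let $u$ be a uniform unit tangent vector at $x$ in the first setting, and an independent standard Gaussian in the second. Put $\gamma(\theta)=x\cos\theta+u\sin\theta$. The law of $(\gamma(\theta),\gamma'(\theta))$ does not depend on $\theta$.

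We have $S_th(x)=\mathbb E_{u,\Theta}\,h(\gamma(\Theta))$ for an independent angle $\Theta\in[0,\pi]$ with $\mathbb E\cos\Theta\ge1-t$. Hence $\mathbb E\Theta\le C\min(1,\sqrt t)$. This includes $t=\infty$, where $S_\infty h=\mathbb Eh$. Integrating along $\gamma$ gives, for a symmetric class of smooth functions $h$,
$$\mathbb E\sup_h\Big|\sum_i(h-S_th)(x_i)\Big|\le\mathbb E\Theta\cdot\mathbb E\sup_h\sum_i\nabla h(x_i)\cdot u_i .$$
By Jensen's inequality, the $u_i$ may be replaced by $C\kappa$ times standard Gaussians. Apply this to each term of
$$f-\mathbb Ef=(I-S_\infty)S_1f+\sum_{t=\frac12,\frac14,\dots}(I-S_t)S_tf.\qquad∎$$

For a matrix $B$, let $[B]$ be obtained by replacing each row $b$ with $b/\max(1,|b|)$.

**Lemma 5.** Let $F_1,F_2$ be polynomial maps of degree at most $q$ from $\mathbb R^M$ to matrices with $n$ rows. Suppose every element of $\mathcal A$ has the form $[F_1(\theta_1)]-[F_2(\theta_2)]$ and has norm at most $\varepsilon\sqrt n$. Then
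$$\operatorname{gw}(\mathcal A)\le C\sqrt{\varepsilon nM\log(2q)}.$$

*Proof.* We use Warren's bound in the form given in [GJ]: $J\ge M$ polynomials of degree at most $q$ in $M$ variables take at most $(8eqJ/M)^M$ sign vectors in $\{-1,0,1\}^J$.

Suppose $N$ matrices $[F_1(\theta)]$ are $u\sqrt n$-separated, where $0<u\le2$. Test a matrix with rows $a_i$ by $\operatorname{sign}(a_i\cdot z+\zeta)$, where $i$ is uniform and $(z,\zeta)$ is standard Gaussian. For $a,b$ in the unit ball, the angle between $(a,1)$ and $(b,1)$ is at least $|a-b|/2\ge|a-b|^2/4$. So a test distinguishes any given pair with probability at least $u^2/(4\pi)$. Therefore some $J=M+\lceil Cu^{-2}\log N\rceil$ tests distinguish all pairs.

If $b$ is the relevant row of $F_1(\theta)$, the outcome of a test is determined by the signs of
$$|b|^2-1,\qquad b\cdot z+\zeta,\qquad b\cdot z,\qquad (b\cdot z)^2-\zeta^2|b|^2.$$
Thus $N\le(CqJ/M)^M$, which implies $\log N\le CM\log(4q/u)$. The same holds for $F_2$. We may assume $\varepsilon\le2$, and Dudley's entropy bound gives
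$$\operatorname{gw}(\mathcal A)\le C\sqrt{nM}\int_0^\varepsilon\sqrt{\log(8q/u)}\,du\le C\sqrt{\varepsilon nM\log(2q)}.\qquad∎$$

## 3. Arbitrary activations on the sphere

**Proposition 6.** Let $\mathcal F$ be the class of width-$k$ networks that are $1$-Lipschitz on $S^{d-1}$, and let $p=kd/n$. In model S,
$$\mathbb E\operatorname{Dev}_n(\mathcal F)\le C\sqrt{(k/n)\log(2+p)}.$$

Together with Lemma 3, this proves Theorem 2.

*Proof.* Since $\operatorname{Dev}_n\le2$, we may assume $k\le n$, so $p\le d$. Let $f_\ell$ be the spherical harmonic component of $f$ of degree $\ell$. A zonal function has zonal components, so
$$f_\ell(x)=\sum_jc_{j\ell}\,C_\ell(w_j\cdot x),$$
where $C_\ell$ is the zonal polynomial of degree $\ell$. For fixed $x$, the vector $\nabla f_\ell(x)$ is therefore a polynomial of degree at most $\ell+1$ in the parameters $(w_j,c_{j\ell})_j$.

For $D$ a power of two, put
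$$E_D(f,x)=\sum_{D<\ell\le2D}|\nabla f_\ell(x)|^2,\qquad\mu_D=D(D+d)/d.$$
Orthogonality gives $\mathbb E_xE_D\le1$. For $\ell>D$, the operator $S_t$ multiplies $f_\ell$ by $e^{-t\ell(\ell+d-2)/d}\le e^{-t\mu_D}$.

**Two bounds on $E_D$.** We use $\binom{a+b}a=\sum_i\binom ai\binom bi\le e^{2\sqrt{ab}}$.

For an orthonormal basis $(Y_a)$ of the harmonics of degree $\ell$, the function $\sum_a|\nabla Y_a|^2$ is constant. The basis has at most $\binom{d+\ell}d$ elements. By Cauchy–Schwarz, $|\nabla f_\ell(x)|^2\le\binom{d+\ell}d\,\mathbb E|\nabla f_\ell|^2$. Hence
$$\log(1+E_D(f,x))\le C\sqrt{dD}.\tag{1}$$

The second bound uses a norming-set argument, in the spirit of [B, ZK]. The product $\Pi(f)=\prod_i(1+E_D(f,x_i))$ is a polynomial of degree at most $6nD$ in $M=k(d+D)$ parameters. As the data vary, these products span a space of bounded functions on $\mathcal F$ of dimension $N\le\binom{M+6nD}M$.

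Choose $N$ points of $\mathcal F$ at which the evaluation determinant of a basis of this space is at least half its supremum in absolute value. By Cramer's rule, $\sup_{\mathcal F}\Pi$ is at most twice the sum of $\Pi$ over these points. The points do not depend on the data, so $\mathbb E\sup\Pi\le2N2^n$. Jensen's inequality gives
$$\mathbb E\sup_f\frac1n\sum_i\log(1+E_D(f,x_i))\le C\sqrt{(1+p)\mu_D}.\tag{2}$$

**Truncation.** Fix $0<t\le1$. Let $B(f)$ have rows $\nabla S_tf(x_i)$. These have norm at most $1$, since $S_t$ does not increase Lipschitz constants. Let $B_D(f)$ be obtained by applying $[\cdot]$ to the matrix with rows $\sum_{\ell\le D}\nabla S_tf_\ell(x_i)$.

For $a>0$ and $y\ge0$ we have $\min(1,e^{-a}\sqrt y)\le(1+\log(1+y))/a$. So row $i$ of $B-B_D$ has norm at most
$$2\sum_{D'\ge D}\min\Big(1,e^{-t\mu_{D'}}\sqrt{D'E_{D'}(f,x_i)}\Big)\le2\sum_{D'\ge D}\frac{1+\log D'+\log(1+E_{D'}(f,x_i))}{t\mu_{D'}},$$
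where $D'$ runs over powers of two. It also has norm at most $2$.

Put $\varepsilon_D^2=\mathbb E\sup_f\|B-B_D\|^2/n$. Let $D_0$ be the power of two in $[1+p,2+2p)$. From (2) and (1), respectively,
$$\varepsilon_D\le Ct^{-1/2}(D_0/D)^{1/4},\qquad\varepsilon_D\le Ct^{-1}(1+D/d)^{-3/2}.$$
The second estimate holds for every row and every sample, so $B_D\to B$ uniformly. The geometric mean of the two estimates, with weights $1/3$ and $2/3$, gives
$$\varepsilon_D\le Ct^{-5/6}(D_0/D)^{1/12}(1+D/d)^{-1}.$$

**Chaining.** Write $B=B_{D_0}+\sum_{D\ge D_0}(B_{2D}-B_D)$. Before $[\cdot]$ is applied, $B_D$ has degree at most $D+1$ in $k(d+D)$ parameters. Lemma 5 and Jensen's inequality yield
$$\begin{aligned}\mathbb E\operatorname{gw}(\nabla S_t\mathcal F)&\le C\sqrt{nkd\log(2D_0)}+C\sum_{D\ge D_0}\sqrt{(\varepsilon_D+\varepsilon_{2D})\,nk(d+D)\log(2D)}\\&\le Ct^{-5/12}\sqrt{nkd\log(2+p)}.\end{aligned}$$
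Since $5/12<1/2$, Lemma 4 finishes the proof. ∎

## 4. A net of ellipsoids

From now on $A$ is a positive integer and $d$ is sufficiently large in terms of $A$.

**Lemma 7.** There is an integer $m=m(A)$ such that, for each $k\le d^A$, there is a set $\mathcal E$ of at most $e^{kd}$ pairs $(V,K)$ with the following property. Here $V\in\mathbb R^{k\times d}$, and $K$ is a positive definite $k\times k$ matrix.

Let $W\in\mathbb R^{k\times d}$ have unit rows $w_a$, and let $G=WW^{\mathsf T}$. Let $\Gamma_m,\Gamma_{m+1},\dots$ be PSD matrices with
$$\sum_{N\ge m}\operatorname{tr}\Gamma_N\le d^A,\qquad\sum_{N\ge m}\langle\Gamma_N,G^{\circ N}\rangle\le1.$$
Then some $(V,K)\in\mathcal E$ satisfies $K_{aa}\le1$ for all $a$, and
$$\langle W-V,K^{-1}(W-V)\rangle\le Ck,\qquad\sum_{N\ge m}\langle\Gamma_N,K^{\circ N}\rangle\le3.\tag{3}$$

*Proof.* An encoder who sees $W$ and the $\Gamma_N$ sends instructions to a decoder who knows only $A,k,d$ and computes exactly. We show that $O(kd^{0.9}\log^2d)\le kd$ bits suffice for the decoder to construct a suitable pair. Then $\mathcal E$ is the set of possible outputs. The construction is an energy-decrement argument, as in weak regularity lemmas [FK].

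Set
$$\delta=d^{-0.1},\quad T=\lceil d^{0.3}\rceil,\quad r=40A,\quad\beta=\delta^{1/r},\quad m=200Ar+1,\quad\tau=d^{-9A}.$$
Let $\Gamma=\sum_{N\ge m}\Gamma_N\circ G^{\circ(N-m)}$. It is PSD, its entries are bounded by $d^A$, and $\langle\Gamma,G^{\circ m}\rangle\le1$.

Call a $k\times k$ matrix *thin* if all its entries are bounded by $5$ in absolute value, and all but $kT$ of them by $5\beta$. We will use the following fact.

(∗) *Take the entrywise product of $\Gamma$ with $m-1$ thin matrices, times a scalar in $[0,k]$. It can be sent, with error at most $\tau$ in operator norm, using $O(kT\log d)$ bits.*

Indeed, $\beta^{m-1}=d^{-20A}$, so all but $mkT$ entries are at most $\tau/k$ in absolute value. Send the positions of the others, and their values to accuracy $\tau/k$. Symmetric matrices are rounded symmetrically.

**Step 1: moves and cleaning.** Suppose the decoder holds a matrix $V$. Put $Q=W-V$, and denote the rows of $V,Q$ by $v_a,q_a$. Call $V$ *clean* if

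1. $|q_a\cdot v_b|\le\delta|v_b|$ for all $a,b$;
2. for each unit vector $u$, fewer than $T$ indices $a$ satisfy $|q_a\cdot u|>\delta$.

If $V$ is clean, then $1=|q_a+v_a|^2\ge|q_a|^2+|v_a|^2-2\delta|v_a|$, so $|q_a|,|v_a|\le2$. It follows that all entries of $QV^{\mathsf T}$ are bounded by $2\delta$, and that $QV^{\mathsf T}$ and $QQ^{\mathsf T}+\beta^2G$ are thin.

Suppose the decoder also knows a symmetric $P\succeq I/2$, and that the *energy* $\langle Q,PQ\rangle$ is at most $6k$. The *gain* of a nonzero $U\in\mathbb R^{k\times d}$ is
$$\langle Q,U\rangle^2/\langle U,P^{-1}U\rangle.$$
Given $U$, the decoder normalizes it so that the denominator is $1$. The encoder sends the signed power of two $\lambda$ with $\lambda/\langle Q,U\rangle\in(1/2,1]$. The decoder replaces $V$ by $V+\lambda P^{-1}U$. This *move* lowers the energy by $2\lambda\langle Q,U\rangle-\lambda^2$, which is at least three quarters of the gain. All gains used below lie in $[c\delta^2,6k]$, so $\lambda$ costs $O(\log d)$ bits.

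If condition 1 fails, take $U=e_av_b^{\mathsf T}$. It costs $O(\log d)$ bits and has gain at least $\delta^2/2$.

If condition 2 fails, send $T$ offending indices, the signs of their $q_a\cdot u$, and a unit vector $\hat u$ within $\tau$ of $u$. Take $U=\sum_a\pm e_a\hat u^{\mathsf T}$ over those indices. This costs $O(d\log d)$ bits. Since $|q_a|\le\sqrt{12k}$, the gain is at least $T\delta^2/8$.

Repeating these moves therefore ends with a clean $V$. The cost is $O(d^{0.9}\log d)$ bits per unit of energy removed.

**Step 2: finding centres.** The decoder maintains $m$ clean matrices $V_1,\dots,V_m$. Initialize each by cleaning $V=0$ with $P=I$. Put
$$Q_s=W-V_s,\qquad M_s=Q_sQ_s^{\mathsf T}+\beta^2G,\qquad\Phi=\langle\Gamma,M_1\circ\dots\circ M_m\rangle.$$
We will reach $\Phi\le16$. The nonnegative potential
$$\mathcal P=k\log(1+\Phi)+\sum_s\|Q_s\|^2$$
is initially $O(k\log d)$.

Suppose $\Phi>16$. Write $\Gamma_{ab}=\gamma_a\cdot\gamma_b$. In $\mathbb R^{2d}$ define $\hat q_{sa}=(q_{sa},\beta w_a)$ and $\hat v_{sa}=(v_{sa},0)$. The tensor
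$$X=\sum_a\gamma_a\otimes\hat q_{1a}\otimes\dots\otimes\hat q_{ma}$$
has $|X|^2=\Phi$. For $J\subseteq[m]$, let $X_J$ be the same sum with $\hat v_{sa}$ in place of $\hat q_{sa}$ for $s\in J$. Then
$$\sum_JX_J=\sum_a\gamma_a\otimes(w_a,\beta w_a)^{\otimes m},$$
whose squared norm is $(1+\beta^2)^m\langle\Gamma,G^{\circ m}\rangle\le4$. Hence $\sum_J\langle X,X_J\rangle\le2\sqrt\Phi\le\Phi/2$. The term $J=\emptyset$ equals $\Phi$, so some nonempty $J$ has
$$|\langle X,X_J\rangle|\ge2^{-m-1}\Phi.\tag{4}$$

If $|J|>r$, the entrywise bounds from Step 1 give $|\langle X,X_J\rangle|\le k^2d^A5^m\delta^r=o(1)$, contradicting (4). So $|J|\le r$. The linear map $(q,y)\mapsto(y/\beta-q,0)$ sends every $\hat q_{sa}$ to $\hat v_{sa}$ and has norm at most $2/\beta$. Consequently
$$|X_J|\le(2/\beta)^r|X|=2^r\delta^{-1}\sqrt\Phi.\tag{5}$$

Fix $s\in J$. Let $\Psi$ be the entrywise product of $\Gamma$ and all $M_l$ with $l\ne s$. Let $\Psi'$ be the same product with $M_l$ replaced by $Q_lV_l^{\mathsf T}$ for $l\in J\setminus\{s\}$. Put
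$$U_*=\Psi'V_s,\qquad P_*=I+\frac{k}{1+\Phi}\Psi.$$
For a matrix $Y$ with rows $y_a$, let $X[Y]$ be $X$ with $\hat q_{sa}$ replaced by $(y_a,0)$. Expanding inner products gives
$$|X[Y]|^2=\langle Y,\Psi Y\rangle,\qquad\langle X[Y],X_J\rangle=\langle Y,U_*\rangle,\qquad\langle X,X_J\rangle=\langle Q_s,U_*\rangle.$$
The first two identities and Cauchy–Schwarz show that $\langle Y,U_*\rangle^2\le|X_J|^2\frac{1+\Phi}k\langle Y,P_*Y\rangle$ for every $Y$. Together with (4) and (5), this gives
$$\langle U_*,P_*^{-1}U_*\rangle\le\frac{C\Phi^2}{\delta^2k},\qquad|\langle Q_s,U_*\rangle|\ge c\Phi.$$

Use (∗) to send approximations to $P_*$ and $\Psi'$. The decoder obtains $P$ and $U$ with $\|P-P_*\|_{\rm op}\le\tau$ and $\|U-U_*\|\le2\tau\sqrt k$. The last display remains true for $P,U$, with different constants. So $U$ has gain at least $c\delta^2k$. The energy $\langle Q_s,PQ_s\rangle$ is at most $6k$, because $\|Q_s\|^2\le4k$ and $\langle Q_s,\Psi Q_s\rangle\le\Phi$.

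Perform this move on $V_s$, and then clean $V_s$ using the same $P$. Let $\Delta\ge c\delta^2k$ be the total energy removed. The whole round, including the use of (∗), costs $O(\Delta d^{0.9}\log d)$ bits.

The other $V_l$ have not changed, so neither has $\Psi$. Also $\Phi=\langle Q_s,\Psi Q_s\rangle+\beta^2\langle\Psi,G\rangle$. By concavity of the logarithm, the change in $\mathcal P$ is at most the change in $\langle Q_s,P_*Q_s\rangle$ with $P_*$ held fixed. This is at most $-\Delta+8k\tau\le-\Delta/2$.

The rounds therefore stop after $O(kd^{0.9}\log^2d)$ bits in total. At that point all $V_s$ are clean and $\Phi\le16$.

**Step 3: finding ellipsoids.** We replace $M_1,\dots,M_m$, one at a time, by thin positive definite matrices $K_s$ known to the decoder. At stage $s$ put
$$\Psi=\Gamma\circ K_1\circ\dots\circ K_{s-1}\circ M_{s+1}\circ\dots\circ M_m.$$
Inductively, $\langle\Psi,M_s\rangle\le16$. Use (∗) to send $P_s$ with
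$$\tfrac12(I+k\Psi)\preceq P_s\preceq\tfrac32(I+k\Psi),$$
and set $K_s=P_s^{-1}$. Then
$$\langle Q_s,P_sQ_s\rangle\le30k,\qquad\langle\Psi,K_s\rangle\le2\operatorname{tr}\big(\Psi(I+k\Psi)^{-1}\big)\le2.$$
Since $K_s\preceq2I$, each row has at most $4/\delta^2\le T$ entries exceeding $\delta$ in absolute value. So $K_s$ is thin, and the induction continues. At the end, $\Lambda=K_1\circ\dots\circ K_m$ satisfies $\langle\Gamma,\Lambda\rangle\le2$.

**Step 4: the powers $N>m$.** There is a symmetric set $\mathcal I$ of $O(kT)$ positions, containing the diagonal, outside which $|\Lambda_{ab}|\le\tau$. Let $G'=(1-\tau)G+\tau I$. Following Dempster [D], let $K_*$ maximize the determinant among positive definite matrices that agree with $G'$ on $\mathcal I$.

The first-order condition says that $K_*^{-1}$ vanishes outside $\mathcal I$. Thus $\langle K_*^{-1},G'\rangle=\langle K_*^{-1},K_*\rangle=k$. In particular, $\langle K_*^{-1},G\rangle\le2k$ and $\operatorname{tr}K_*^{-1}\le k/\tau$. With $O(kT\log d)$ bits we can therefore send $P_0$ satisfying $K_*^{-1}\preceq P_0\preceq K_*^{-1}+I$. It obeys $\langle W,P_0W\rangle\le3k$.

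For every $j\ge0$, the matrices $\Lambda\circ(K_*/2)^{\circ j}$ and $\Lambda\circ(G/2)^{\circ j}$ differ by at most $2^m\tau$ in each entry. Hence
$$\sum_{N\ge m}\big\langle\Gamma_N,\Lambda\circ(K_*/2)^{\circ(N-m)}\big\rangle\le\langle\Gamma,\Lambda\rangle+2^m\tau kd^A\le3.\tag{6}$$

The decoder outputs
$$K=(2P_0+P_1+\dots+P_m)^{-1},\qquad V=K\sum_{s=1}^mP_sV_s.$$
Completing the square gives
$$\langle W-V,K^{-1}(W-V)\rangle\le2\langle W,P_0W\rangle+\sum_{s=1}^m\langle Q_s,P_sQ_s\rangle\le Ck.$$
Finally, $K\preceq K_*/2$ and $K\preceq K_s$ for every $s$. So $K_{aa}\le1$ and $K^{\circ N}\preceq\Lambda\circ(K_*/2)^{\circ(N-m)}$. Now (6) gives (3). ∎

## 5. The sharp law

Let $H_th(x)=\mathbb Eh(x+\sqrt t\,z)$, with $z$ standard Gaussian in the appropriate dimension.

**Proposition 8.** Let $n,k\le d^A$ and $d^{-A}\le t\le1$. Fix points $x_1,\dots,x_n$ with $|x_i|\le2\sqrt d$. Consider all vector fields
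$$F(x)=\sum_{j=1}^k\varphi_j(w_j\cdot x)\,w_j$$
with unit vectors $w_j$, Borel functions $|\varphi_j|\le d^A$, and $H_t(|F|^2)(x_i)\le2$ for every $i$. The set of matrices with rows $H_tF(x_i)$ has Gaussian width at most $Ct^{-1/4}\sqrt{nkd}$.

*Proof.* Put $s=t/2$.

**Step 1: finitely many profiles.** If $|\varphi|\le d^A$, then $H_s\varphi$ is entire and is bounded by $2d^A$ on the strip $|\operatorname{Im}z|\le\sqrt s$. On an interval of length $\sqrt s$, a Taylor polynomial with $O(\log d)$ coefficients, each rounded to $O(\log d)$ bits, approximates it to within $d^{-4A}$.

So there is a set $\mathcal N$ of functions bounded by $d^A$, with $\log|\mathcal N|\le C\sqrt{d/t}\,\log^2d$, that approximates every such $H_s\varphi$ to within $d^{-4A}$ on $[-4\sqrt d,4\sqrt d]$.

Replace each profile of $H_sF$ by its approximant, and call the result $\hat F$. The Gaussian tail bound gives $H_s(|\hat F-H_sF|^2)(x_i)\le4d^{-6A}$. Therefore
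$$H_s(|\hat F|^2)(x_i)\le4,\qquad|H_s\hat F(x_i)-H_tF(x_i)|\le2d^{-3A}.$$
This error changes the width by at most $2$. It remains to treat the matrices $B$ with rows
$$B_i=H_s\hat F(x_i)=\sum_jh_j(w_j\cdot x_i)w_j,\qquad h_j\in H_s\mathcal N.$$

**Step 2: a random perturbation.** Define PSD matrices
$$(\Gamma_N)_{jl}=\frac{s^N}{4n\,N!}\sum_ih_j^{(N)}(w_j\cdot x_i)\,h_l^{(N)}(w_l\cdot x_i)\;w_j\cdot w_l.$$
Parseval's identity for Hermite expansions reads $\sum_N\frac{s^N}{N!}|\nabla^NH_sh|^2=H_s(|h|^2)$. Applied to $\hat F$ and to its individual profiles, it gives
$$\sum_N\langle\Gamma_N,G^{\circ N}\rangle\le1,\qquad\sum_N\operatorname{tr}\Gamma_N\le d^{3A},$$
where $G=WW^{\mathsf T}$ and $W$ has rows $w_j$. Apply Lemma 7, with $3A$ in place of $A$, to obtain $m$ and $(V,K)\in\mathcal E$.

Let $\Xi\in\mathbb C^{k\times d}$ have independent, centred, circularly symmetric complex Gaussian columns of covariance $K/d$. Put $W'=W+\sigma\Xi$ with $\sigma^2=s/16$, and let $\omega=(h_1,\dots,h_k,W')$. For $Y\in\mathbb R^{k\times d}$ with rows $y_j$, define a matrix by
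$$B_\omega(Y)_i=\operatorname{Re}\sum_jy_j\sum_{a<m}\frac{h_j^{(a)}(w_j'\cdot x_i)}{a!}\big((y_j-w_j')\cdot x_i\big)^a.$$
Dot products here are bilinear. For fixed $\omega$, this is a polynomial in $Y$ of degree at most $m$. We claim that
$$\mathbb E_\Xi B_\omega(W)=B,\qquad\mathbb E_\Xi\|B_\omega(W)\|^2\le16n.\tag{7}$$

For an entire function $h$, expanding at $u$ gives
$$\sum_{a<m}\frac{h^{(a)}(u+\eta)}{a!}(-\eta)^a=h(u)+\sum_{N\ge m}b_N\frac{h^{(N)}(u)}{N!}\eta^N,\qquad b_N=\sum_{a<m}(-1)^a\binom Na.$$
Use this with $u=w_j\cdot x_i$ and $\eta=\eta_{ij}=(w_j'-w_j)\cdot x_i$. For $N,N'\ge1$,
$$\mathbb E\eta_{ij}^N=0,\qquad\mathbb E\,\eta_{ij}^N\overline{\eta_{il}}^{\,N'}=\mathbf 1_{N=N'}\,N!\,\big(\sigma^2|x_i|^2K_{jl}/d\big)^N.$$
Since $b_N^2\le4^N$, $\sigma^2|x_i|^2/d\le s/4$ and $K_{jj}\le1$, the series converge in $L^2$. The mean is therefore $B$, and
$$\mathbb E_\Xi\|B_\omega(W)-B\|^2\le4n\sum_{N\ge m}\langle\Gamma_N,K^{\circ N}\rangle\le12n.$$
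As $\|B\|^2\le4n$, this proves (7).

**Step 3: decoupling.** Let $\nu$ be the law of $\omega$, which depends on $F$. Define a fixed law $\pi$ as follows. Choose $(h_j)_j\in(H_s\mathcal N)^k$ and $(V,K)\in\mathcal E$ uniformly and independently. Then set $W'=V+\Xi$, with column covariance $K/d$. The formula for Gaussian relative entropy and (3) give
$$\begin{aligned}\mathrm{KL}(\nu\|\pi)&\le k\log|\mathcal N|+\log|\mathcal E|+kd\log\sigma^{-2}+d\langle W-V,K^{-1}(W-V)\rangle\\&\le Ckd\,t^{-1/2}.\end{aligned}$$

For a standard Gaussian $Z\in\mathbb R^{n\times d}$, put
$$R_\omega(Z)=\sup_Y\frac{\langle B_\omega(Y),Z\rangle}{\max(\sqrt n,\|B_\omega(Y)\|)}.$$
This is $1$-Lipschitz in $Z$, and it is nonnegative because $B_\omega(0)=0$. Apply Lemma 5 to $B_\omega/\sqrt n$, regarded as a single row, with $F_2=0$. It gives $\mathbb E_ZR_\omega\le C\sqrt{kd}$. Gaussian concentration then gives $\mathbb E_Ze^{R_\omega^2/8}\le e^{Ckd}$ for every $\omega$.

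Now use (7), Cauchy–Schwarz, and the Donsker–Varadhan inequality, as in PAC-Bayesian bounds. Simultaneously for all $F$,
$$\begin{aligned}\langle B,Z\rangle=\mathbb E_\nu\langle B_\omega(W),Z\rangle&\le\sqrt{17n\,\mathbb E_\nu R_\omega(Z)^2}\\&\le C\sqrt n\Big(kd\,t^{-1/2}+\log\mathbb E_\pi e^{R_\omega(Z)^2/8}\Big)^{1/2}.\end{aligned}$$
The right side does not depend on $F$. By Jensen's inequality, its expectation is at most $Ct^{-1/4}\sqrt{nkd}$. ∎

**Proposition 9.** Let $n,k\le d^A$. Let $\mathcal G$ consist of the width-$k$ networks that have $d^A$-Lipschitz profiles and are $1$-Lipschitz on $\sqrt d\,\Omega$. For inputs with law $N(0,I)$,
$$\mathbb E\operatorname{Dev}_n(\mathcal G)\le C\sqrt{kd/n}.$$

*Proof.* We apply Lemma 4. Since $|\nabla f|\le d^{2A}$, we always have $\operatorname{gw}(\nabla S_t\mathcal G)\le nd^{2A+1/2}$. Thus the terms with $t<d^{-6A}$ contribute at most $Cd^{1/2-A}\le C\sqrt{d/n}$.

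For $d^{-6A}\le t\le1$, put $\rho=e^{-t}$ and $t'=1-\rho^2\in[t/2,1]$. Then $\nabla S_tf(x)=\rho\,(H_{t'}\nabla f)(\rho x)$, and
$$H_{t'}(|\nabla f|^2)(\rho x_i)\le1+d^{4A}\,\mathbb P_z\big(\rho x_i+\sqrt{t'}z\notin\sqrt d\,\Omega\big).$$
The probability on the right does not depend on $f$, and its mean is at most $2e^{-cd^{1/3}}$.

By Markov's inequality, outside an event of probability $Cd^{5A}e^{-cd^{1/3}}$, the right side is at most $2$ and $|x_i|\le2\sqrt d$ for every $i$. Proposition 8, with $7A$ in place of $A$, then applies to $F=\nabla f$ at the points $\rho x_i$. On the exceptional event we use the crude bound above. This gives
$$\mathbb E\operatorname{gw}(\nabla S_t\mathcal G)\le Ct^{-1/4}\sqrt{nkd},$$
and summing in Lemma 4 proves the claim. ∎

**Proof of Theorem 1.** Small $d$ is covered by the choice of $C_A$. All inputs lie in $\Omega$, except with probability $2ne^{-cd^{1/3}}$. When they do, any fitting $f$ has $\operatorname{Lip}_\Omega(f)\ge1/4$. So we may assume $k\le n$.

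Let $L$ be the Lipschitz constant appearing in (a), (b) or (c). We first show that in each case $f/L$ agrees on $\Omega$ with a network of width $k+1$ whose profiles are $d^{3A}$-Lipschitz.

*Case (c).* This follows from $L\ge1/4$.

*Case (b).* We use Shmalo's kink argument [Sh]. On the ball of radius $1+d^{-1/3}$, write
$$f(x)=v\cdot x+b+\sum_e\alpha_e(u_e\cdot x-b_e)_+.$$
Here each $u_e$ is one of the $w_j$, and the at most $kd^A$ hyperplanes $u_e\cdot x=b_e$ are distinct and meet the open ball. Each hyperplane contains an interior point of $\Omega$ lying on none of the others. The gradient jumps there by $\alpha_eu_e$, so $|\alpha_e|\le2L$. Hence $|v|\le L+2kd^AL$. Group the terms by direction, and use one more neuron for the affine part.

*Case (a).* Merge neurons with parallel directions. Fix $j$, and let $z$ be standard Gaussian in $w_j^\perp$. The function $u\mapsto\mathbb Ef(uw_j+Rz)$ is $L$-Lipschitz. It equals $g_j(u)$ plus Gaussian smoothings of the other profiles, whose second derivatives tend to zero uniformly as $R\to\infty$. Thus $g_j'$ has essential oscillation at most $2L$, and $g_j$ is a linear function plus an $L$-Lipschitz function. The sum of the linear parts has gradient of norm at most $(k+1)L$ and uses one more neuron.

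Now take the class of Proposition 9 with parameters $3A$ and $k+1$. Extend each member from $\sqrt d\,\Omega$ to a $1$-Lipschitz function $\tilde f$ on $\mathbb R^d$. This changes it by at most $2d^{6A}\operatorname{dist}(x,\sqrt d\,\Omega)$, whose mean is smaller than every inverse power of $d$. So the bound of Proposition 9 still holds.

Let $\mathcal F$ consist of the rescaled functions $\tilde f(\sqrt d\,x)/\sqrt d$. Each $f/L$ above agrees on $\Omega$ with a member of $\mathcal F$, and in model G
$$\mathbb E\operatorname{Dev}_{n'}(\mathcal F)\le C\sqrt{k/n'}\qquad(n'\le n).$$

The same bound holds in model S. For $n'\ge kd$ it follows from Proposition 6. For $n'<kd$, couple $x\sim N(0,I/d)$ with $x/|x|$. This changes the expected deviation by at most $2\,\mathbb E\big||x|-1\big|\le C/\sqrt d\le C\sqrt{k/n'}$.

Lemma 3 now gives $L\ge c_A\sqrt{n/k}$ in both models. ∎
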